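\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\mld}{mld}

\begin{document}

\title[ACC for generalized surfaces]{A short proof of the ACC for generalized minimal log discrepancies of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Gongyo and Nakamura that minimal log discrepancies of two-dimensional generalized pairs satisfy the ACC. We show that the minimal log discrepancy reverses a well-quasi-order on rooted dual graphs. The classification of surface singularities is not used.
\end{abstract}

\maketitle

\tableofcontents

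\section{Introduction}

A generalized pair $(X,B+M)$, in the sense of Birkar and Zhang \cite{BZ16}, carries a divisor $M$ in addition to the boundary $B$. This divisor comes from a nef divisor on a birational model of $X$. Minimal log discrepancies make sense for such pairs, and Chen, Gongyo and Nakamura formulated Shokurov's ACC (ascending chain condition) conjecture for them as follows. The notation is explained in Definition \ref{defi:gp}.

\begin{conj}[{ACC conjecture, \cite[Conjecture 1.3]{CGN}}]\label{conj:ACC}
If $d$ is a positive integer and $I\subset[0,+\infty)$ satisfies the DCC, then
\[
A_{\textup{gen}}(d,I):=\left\{\mld_x(X,B+M)\ \middle|
\begin{array}{l}
\text{$(X,B+M)/Z$ a generalized pair, $\dim X=d$,}\\
\text{$B\in I$, $M\in I$, $x\in X$ a closed point}
\end{array}\right\}
\]
satisfies the ACC.
\end{conj}

For usual pairs of dimension two, this is due to Alexeev \cite{Ale93} and Shokurov \cite{Sho}. Alexeev works with the list of log terminal dual graphs and with explicit formulas for their log discrepancies; a detailed account is in \cite{CH21}. Han and Luo \cite[Appendix A]{HL} simplify the proof along Shokurov's lines. They reduce to finitely many dual graphs unless the minimal log discrepancy is computed on the minimal resolution, and they treat that case by a separate argument. For generalized pairs, the two-dimensional case is proved in \cite[Theorem 1.5]{CGN}, again following Shokurov. There, graphs of bounded size are handled by extracting a divisor and applying generalized adjunction, and large graphs by a case analysis near a long chain of $(-2)$-curves.

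The aim of this article is a simpler proof of that theorem.

\begin{thm}[$={}$Theorem \ref{thm:ACC}]\label{thm:introACC}
Conjecture \ref{conj:ACC} holds for $d=2$.
\end{thm}

The proofs above fix a positive lower bound for the minimal log discrepancy and then describe the dual graphs that can occur. We compare two arbitrary graphs directly instead. When $0<\mld_x(X,B+M)<1$, we attach to the pair a tree of exceptional curves, rooted at a divisor computing the minimal log discrepancy and labelled by intersection numbers. We call it a \textit{computing tree} (Definition \ref{defi:tree}). The new ingredient is the following monotonicity.

\begin{thm}[$={}$Theorem \ref{thm:mono}]\label{thm:intromono}
Let $\Gamma$ and $\widetilde\Gamma$ be computing trees of $(X,B+M)$ at $x$ and of $(\widetilde X,\widetilde B+\widetilde M)$ at $\tilde x$. If there is an embedding $\Gamma\to\widetilde\Gamma$ sending the root to the root, then
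\[
\mld_{\tilde x}(\widetilde X,\widetilde B+\widetilde M)\le\mld_x(X,B+M).
\]
\end{thm}

An embedding may increase the labels, and it has to respect ancestry but not adjacency (Definition \ref{defi:forest}). By an easy special case of Kruskal's theorem, every infinite sequence of computing trees has a term that embeds in this way in a later one. Theorem \ref{thm:introACC} follows at once. The geometric input consists only of resolution of singularities, Castelnuovo's criterion, the genus formula, and the connectedness and negative definiteness of exceptional fibers. We never bound the size or the weights of a graph, and it does not matter whether the computing divisor lies on the minimal resolution.

Several ideas are taken from earlier work. Smooth models on which only the computing divisor may be a $(-1)$-curve come from Shokurov's approach; see \cite{HL} and \cite[Lemma 5.6]{CGN}. Inequality \eqref{eq:concave} is a form of the known convexity of log discrepancies (\cite{Ale93}, \cite[Proposition 2.37]{Kol13}, \cite[Lemma 5.1]{CGN}). The closest precedent for Theorem \ref{thm:intromono} is Alexeev's comparison of a graph with its subgraphs \cite[Section 2.2]{Ale93}; Remark \ref{rmk:Alexeev} explains the difference. The combinatorial Lemma \ref{lem:wqo} goes back to Higman \cite{Hig52} and Kruskal \cite{Kru60}, and we prove it by the method of Nash-Williams \cite{NW63}.

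Section \ref{section:pre} contains the definitions and the standard lemmas, with proofs. Theorems \ref{thm:intromono} and \ref{thm:introACC} are proved in Section \ref{section:ACC}.

\section{Preliminary}\label{section:pre}

\subsection{Notation and Convention}
All varieties are defined over $\mathbb C$, and our basic reference is \cite{KM98}.

For a DCC set $I\subset[0,+\infty)$, let $\Sigma(I)$ be the set of finite sums of elements of $I$, with repetitions and the empty sum allowed. Every sequence in a DCC set has a non-decreasing subsequence. Since the nonzero elements of $I$ are bounded away from zero, sums below a given bound have boundedly many nonzero terms. Hence $\Sigma(I)$ satisfies the DCC as well.

\subsection{Generalized pairs}

\begin{defi}\label{defi:gp}
Let $X$ be a normal variety, projective over a quasi-projective variety $Z$. A \textit{generalized pair} $(X,B+M)/Z$ is given by an effective $\mathbb R$-divisor $B$ on $X$, a projective birational morphism $\varphi\colon X'\to X$ from a normal variety, and an $\mathbb R$-Cartier divisor $M'$ on $X'$ that is nef over $Z$. We put $M=\varphi_*M'$ and require $K_X+B+M$ to be $\mathbb R$-Cartier. We may always replace $X'$ by a higher model and $M'$ by its pullback.
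\begin{enumerate}
\item The notation $B\in I$ means that the nonzero coefficients of $B$ lie in $I$. The notation $M\in I$ means that, on a suitable $X'$, we have $M'=\sum_j m_jM'_j$ with $m_j\in I$ and with $M'_j$ Cartier and nef over $Z$.
\item Write $K_{X'}+B'+M'=\varphi^*(K_X+B+M)$. A prime divisor $E$ on $X'$ has \textit{log discrepancy} $a_E(X,B+M):=1-\operatorname{coeff}_EB'$.
\item For a closed point $x\in X$, the \textit{minimal log discrepancy} $\mld_x(X,B+M)$ is the infimum of $a_E(X,B+M)$ over the prime divisors $E$ over $X$ with center $x$. A divisor attaining the infimum \textit{computes} it.
\end{enumerate}
\end{defi}

\begin{rmk}\label{rmk:attained}
Let $\dim X=2$. Then $\mld_x(X,B+M)$ either equals $-\infty$, or is non-negative and computed by some divisor. To recall why, take $X'$ smooth such that $\varphi^{-1}(x)$ is a curve and $\varphi^{-1}(x)\cup\operatorname{Supp}B'$ has simple normal crossings. All further divisors over $x$ arise by blowing up points. Each new log discrepancy is the sum of those of two transversal curves through the point, at least one of which lies over $x$. If every curve meeting $\varphi^{-1}(x)$ has non-negative log discrepancy, the infimum is therefore attained on $X'$. Otherwise, repeated blow-ups on a curve of negative log discrepancy give $-\infty$.
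\end{rmk}

We use the negativity lemma in the following form.

\begin{lem}\label{lem:neg}
Let $f\colon Y\to X$ be a projective birational morphism from a smooth surface to a normal surface, and let $N$ be an $f$-exceptional $\mathbb R$-divisor. If $N\cdot E\le0$ for every component $E$ of $N$, then $N\ge0$.
\end{lem}

\begin{proof}
Write $N=N_+-N_-$ with $N_\pm$ effective and without common components. Then $N_-^2=N_+\cdot N_--N\cdot N_-\ge0$. The intersection form on $f$-exceptional divisors is negative definite \cite[Lemma 3.40]{KM98}, so $N_-=0$.
\end{proof}

\subsection{Labelled forests}

\begin{defi}\label{defi:forest}
A \textit{forest} is a finite, possibly empty, partially ordered set in which $\{u\mid u\le v\}$ is totally ordered for every $v$. It is \textit{labelled} if each element $v$ carries a pair of real numbers $(w_v,\beta_v)$. Labels are compared componentwise. An \textit{embedding} $\iota\colon F\to\widetilde F$ of labelled forests is a map such that
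\begin{itemize}
\item $u\le v$ if and only if $\iota(u)\le\iota(v)$, and
\item the label of each $v$ is at most the label of $\iota(v)$.
\end{itemize}
Such a map is injective. We write $F\preceq\widetilde F$ if one exists; this relation is transitive.
\end{defi}

\begin{lem}[{cf.\ \cite{Hig52,Kru60,NW63}}]\label{lem:wqo}
Let $\Sigma\subset\mathbb R$ be a DCC set. For any infinite sequence $F_1,F_2,\ldots$ of forests labelled in $\mathbb Z_{>0}\times\Sigma$, there are $i<j$ with $F_i\preceq F_j$.
\end{lem}

\begin{proof}
Call an infinite sequence \textit{bad} if it violates the conclusion. In a sequence without bad subsequences, all but finitely many terms embed in a later term. Such a sequence thus has a subsequence that is non-decreasing for $\preceq$.

Suppose that a bad sequence exists. Choose $F_1,F_2,\ldots$ successively, taking $F_n$ with the fewest elements such that $F_1,\ldots,F_n$ begins a bad sequence. The resulting sequence is bad, and in particular no $F_n$ is empty. Pick a minimal element $r_n\in F_n$ and write
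\[
F_n=\{r_n\}\sqcup G_n\sqcup H_n,\qquad G_n:=\{v\in F_n\mid v>r_n\}.
\]
As $F_n$ is a forest, no element of $H_n$ is comparable with an element of $\{r_n\}\sqcup G_n$.

If $(G_n)$ had a bad subsequence $G_{n_1},G_{n_2},\ldots$, then
\[
F_1,\ldots,F_{n_1-1},G_{n_1},G_{n_2},\ldots
\]
would be bad, because $G_n\preceq F_n$. This contradicts the choice of $F_{n_1}$. The same argument applies to $(H_n)$. Passing to subsequences in turn, we can make $(G_n)$, $(H_n)$ and the labels of $(r_n)$ all non-decreasing. For two of the remaining indices $i<j$, the maps $G_i\to G_j$, $H_i\to H_j$ and $r_i\mapsto r_j$ together form an embedding $F_i\to F_j$, a contradiction.
\end{proof}

\section{ACC conjecture for surfaces}\label{section:ACC}

We first construct the computing trees. We then compare them (Theorem \ref{thm:mono}) and deduce the ACC (Theorem \ref{thm:ACC}).

\subsection{Computing trees}
Let $I\subset[0,+\infty)$ be a DCC set, and let $(X,B+M)/Z$ be a two-dimensional generalized pair with $B,M\in I$. Let $x\in X$ be a closed point with $\mld_x(X,B+M)>0$. Take $X'$ smooth and containing a divisor $E_o$ that computes this number. Contract $(-1)$-curves over $x$ other than the image of $E_o$ until none is left. This factors $\varphi$ as
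\[
X'\xrightarrow{\ g\ }Y\xrightarrow{\ f\ }X
\]
with $Y$ smooth. Let $\Gamma$ be the dual graph of the connected curve $f^{-1}(x)=\bigcup_{v\in\Gamma}E_v$, where distinct vertices $u,v$ are joined by $E_u\cdot E_v$ edges. The vertex $o$ corresponds to the chosen divisor. Put $a_v:=a_{E_v}(X,B+M)$ and $c_v:=1-a_v$, so that $c_v\le c_o<1$. Over a neighborhood of $x$,
\[
f^*(K_X+B+M)=K_Y+C+D,\qquad C:=\sum_vc_vE_v,\quad D:=f_*^{-1}B+g_*M'.
\]
We label $v$ by
\[
(w_v,\beta_v):=(-E_v^2,\ D\cdot E_v)\in\mathbb Z_{>0}\times\Sigma(I).
\]
Here $\beta_v\in\Sigma(I)$ because $E_v$ is not a component of $f_*^{-1}B$ and each $g_*M'_j\cdot E_v=M'_j\cdot g^*E_v$ is a non-negative integer.

By the genus formula $K_Y\cdot E_v=w_v-2+2p_a(E_v)$, the equality $(K_Y+C+D)\cdot E_v=0$ reads
\begin{equation}\label{eq:basic}
w_va_v+\beta_v+2p_a(E_v)+\sum_{u\ne v}c_u\,E_u\cdot E_v=2.
\end{equation}
It also gives
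\begin{equation}\label{eq:antinef}
C\cdot E_v=-K_Y\cdot E_v-\beta_v\le0\quad\text{if $E_v$ is not a $(-1)$-curve,}
\end{equation}
which applies to every $v\ne o$.

\begin{lem}\label{lem:tree}
In this setting, the following hold.
\begin{enumerate}
\item If $a_o>1$, then $a_o=2-\beta_o$.
\item If $a_o<1$, then $\Gamma$ is a tree, $0<c_v<1$ and $p_a(E_v)=0$ for all $v$, and $w_v\ge2$ for all $v\ne o$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) All $c_v$ are negative. By Lemma \ref{lem:neg} and \eqref{eq:antinef}, we have $C\cdot E_o>0$, and $E_o$ is a $(-1)$-curve. If $o$ had a neighbor $u$, we would get $C\cdot E_o\le-c_o+c_u\le0$. So $o$ is the only vertex, and \eqref{eq:basic} gives the claim.

(2) Since $c_o>0$, \eqref{eq:antinef} gives $(C-c_oE_o)\cdot E_v\le0$ for $v\ne o$. Hence all $c_v\ge0$ by Lemma \ref{lem:neg}. A vertex $v$ with $c_v=0$ cannot have a neighbor $u$ with $c_u>0$, by \eqref{eq:antinef}. As $\Gamma$ is connected, all $c_v$ are positive. Now \eqref{eq:basic} and $a_v>0$ force $p_a(E_v)=0$. For $v\neq o$, the curve $E_v$ is not a $(-1)$-curve, so $w_v\ge2$.

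Suppose that $S$ is the vertex set of a cycle, possibly of length two, and put $A:=\sum_{v\in S}a_vE_v$. For $v\in S$, \eqref{eq:basic} gives
\[
A\cdot E_v=-w_va_v+\sum_{u\in S\setminus\{v\}}(1-c_u)E_u\cdot E_v
\ge-w_va_v+2-\sum_{u\ne v}c_u\,E_u\cdot E_v=\beta_v\ge0.
\]
Then $-A\ge0$ by Lemma \ref{lem:neg}, contradicting $a_v>0$.
\end{proof}

\begin{defi}\label{defi:tree}
When $0<\mld_x(X,B+M)<1$, we call the labelled tree $\Gamma$ with root $o$ a \textit{computing tree} of $(X,B+M)$ at $x$. It is a labelled forest, with $u\le v$ if $u$ lies on the path from $o$ to $v$. We write $u\sim v$ for adjacency. For $v\ne o$, let $p(v)$ be the neighbor of $v$ on the path to $o$. We call $v$ a \textit{child} of $p(v)$, and set
\[
\rho_v:=\frac{c_v}{c_{p(v)}}>0.
\]
\end{defi}

On a computing tree, for any divisor $T=\sum_vt_vE_v$ with all $t_v>0$, the genus formula gives
\begin{equation}\label{eq:T}
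\frac{(K_Y+T+D)\cdot E_v}{t_v}=(w_v-2)\Bigl(\frac1{t_v}-1\Bigr)+\frac{\beta_v}{t_v}+\sum_{u\sim v}\frac{t_u}{t_v}-2.
\end{equation}
For $T=C$, this becomes
\begin{equation}\label{eq:C}
(w_v-2)\Bigl(\frac1{c_v}-1\Bigr)+\frac{\beta_v}{c_v}+\sum_{u\sim v}\frac{c_u}{c_v}=2.
\end{equation}

\begin{lem}\label{lem:ratio}
Let $\Gamma$ be a computing tree.
\begin{enumerate}
\item We have $\rho_v\le1$ for every $v\ne o$.
\item Let $v\in\Gamma$, and let $S$ be a set of pairwise incomparable vertices, all strictly greater than $v$. Then $\sum_{s\in S}\rho_s\le\sum_{p(u)=v}\rho_u$.
\end{enumerate}
\end{lem}

\begin{proof}
For $v\ne o$, the first two terms of \eqref{eq:C} are non-negative. Hence
\begin{equation}\label{eq:concave}
\sum_{p(u)=v}\rho_u\le2-\frac1{\rho_v}\le\rho_v.
\end{equation}
The children $u$ of $o$ satisfy $\rho_u\le1$ because $c_o$ is maximal, so (1) follows.

We prove (2) by induction on the number of vertices greater than $v$. The set $S$ is the disjoint union of the sets $S_u:=\{s\in S\mid s\ge u\}$, where $u$ runs over the children of $v$. Either $S_u=\{u\}$, or all elements of $S_u$ are strictly greater than $u$. In both cases $\sum_{s\in S_u}\rho_s\le\rho_u$, in the second by the induction hypothesis and \eqref{eq:concave} for $u$. Summing over $u$ gives (2).
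\end{proof}

\subsection{Monotonicity and the ACC}
To compare two trees, we copy the ratios $\rho$ from the larger tree to the smaller one. This produces a divisor to which the negativity lemma applies. All data attached to the second pair are marked with a tilde.

\begin{thm}\label{thm:mono}
Let $\Gamma$ and $\widetilde\Gamma$ be computing trees of $(X,B+M)$ at $x$ and of $(\widetilde X,\widetilde B+\widetilde M)$ at $\tilde x$. If there is an embedding $\iota\colon\Gamma\to\widetilde\Gamma$ with $\iota(o)=\tilde o$, then
\[
\mld_{\tilde x}(\widetilde X,\widetilde B+\widetilde M)\le\mld_x(X,B+M).
\]
\end{thm}

\begin{proof}
Define $T=\sum_{v\in\Gamma}t_vE_v$ on $Y$ by
\[
t_v:=\tilde c_{\tilde o}\prod_{o<u\le v}\tilde\rho_{\iota(u)}.
\]
In particular $t_o=\tilde c_{\tilde o}$. Fix $v\in\Gamma$ and put $z:=\iota(v)$. We compare \eqref{eq:T} at $v$ with \eqref{eq:C} for $\widetilde\Gamma$ at $z$.

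\vspace{2mm}
\noindent\underline{\textbf{STEP 1:}}\ \
We show that
\[
(w_v-2)\Bigl(\frac1{t_v}-1\Bigr)+\frac{\beta_v}{t_v}\le(\tilde w_z-2)\Bigl(\frac1{\tilde c_z}-1\Bigr)+\frac{\tilde\beta_z}{\tilde c_z}.
\]
We have $\tilde c_z=\tilde c_{\tilde o}\prod_{\tilde o<y\le z}\tilde\rho_y$, and $t_v$ is obtained by omitting some of the factors $\tilde\rho_y$. By Lemma \ref{lem:ratio}(1),
\[
0<\tilde c_z\le t_v\le\tilde c_{\tilde o}<1.
\]
Moreover $w_v\le\tilde w_z$ and $0\le\beta_v\le\tilde\beta_z$. The inequality follows for $v\ne o$ because $w_v\ge2$, and for $v=o$ because $t_v=\tilde c_z$.

\vspace{2mm}
\noindent\underline{\textbf{STEP 2:}}\ \
We show that
\[
\sum_{u\sim v}\frac{t_u}{t_v}\le\sum_{y\sim z}\frac{\tilde c_y}{\tilde c_z}.
\]
If $v\ne o$, then $z\ne\tilde o$, and the neighbors $p(v)$ and $p(z)$ both contribute $1/\tilde\rho_z$. If $v=o$, these two terms are absent. The children of $v$ contribute $\sum_{p(u)=v}\tilde\rho_{\iota(u)}$, and those of $z$ contribute $\sum_{p(y)=z}\tilde\rho_y$. The images under $\iota$ of the children of $v$ are pairwise incomparable and strictly greater than $z$. So the first sum is at most the second, by Lemma \ref{lem:ratio}(2).

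\vspace{2mm}
\noindent\underline{\textbf{STEP 3:}}\ \
The right-hand sides in STEP 1 and STEP 2 add up to $2$, by \eqref{eq:C}. Hence \eqref{eq:T} gives
\[
(T-C)\cdot E_v=(K_Y+T+D)\cdot E_v\le0
\]
for every $v\in\Gamma$. By Lemma \ref{lem:neg}, $T\ge C$. At the root this says $\tilde c_{\tilde o}\ge c_o$, that is, $\tilde a_{\tilde o}\le a_o$.
\end{proof}

\begin{thm}\label{thm:ACC}
If $I\subset[0,+\infty)$ satisfies the DCC, then $A_{\textup{gen}}(2,I)$ satisfies the ACC.
\end{thm}

\begin{proof}
Suppose that $\alpha_1<\alpha_2<\cdots$ is an infinite sequence in $A_{\textup{gen}}(2,I)$. By Lemma \ref{lem:tree}(1), the terms greater than $1$ lie in the ACC set $\{2-\beta\mid\beta\in\Sigma(I)\}$, so there are only finitely many of them. By Remark \ref{rmk:attained}, after dropping finitely many terms we have $0<\alpha_i<1$ for all $i$.

Let $\Gamma_i$, with root $o_i$, be a computing tree of a pair realizing $\alpha_i$. Its labels lie in $\mathbb Z_{>0}\times\Sigma(I)$. Passing to a subsequence, we may assume that the labels of the roots are non-decreasing. Lemma \ref{lem:wqo} provides $i<j$ and an embedding $\Gamma_i\setminus\{o_i\}\to\Gamma_j\setminus\{o_j\}$. It extends to an embedding $\Gamma_i\to\Gamma_j$ by $o_i\mapsto o_j$. Theorem \ref{thm:mono} then gives $\alpha_j\le\alpha_i$, a contradiction.
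\end{proof}

\begin{rmk}\label{rmk:Alexeev}
For minimal resolutions of log canonical singularities, Alexeev \cite[Section 2.2]{Ale93} shows that no log discrepancy increases when one passes from a subgraph to the whole graph. This alone does not give the ACC, since Lemma \ref{lem:wqo} fails for subgraphs: none of the chains with weights $(3,2,\ldots,2,3)$ is a subgraph of a longer one. On the other hand, individual log discrepancies can increase once vertices may be inserted. For $B=M'=0$, the chains $(4,3)$ and $(4,2,3)$ have log discrepancies
\[
\Bigl(\frac4{11},\frac5{11}\Bigr)\quad\text{and}\quad\Bigl(\frac6{17},\frac7{17},\frac8{17}\Bigr).
\]
The value at the $(-3)$-curve goes up, while the minimum goes down. This is why we root the trees at a computing divisor.
\end{rmk}

\end{document}
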